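\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Be}{\text{\fontencoding{OT2}\fontfamily{wncyr}\selectfont B}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Pb}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\Sh}{\mathbb S}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Hp}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\sH}{\mathsf H}
\newcommand{\sF}{\mathsf F}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sh}{\mathsf h}
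\newcommand{\sa}{\mathsf a}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\dl}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\qetr}{\hfill$\triangle$}

\begin{document}

\title[Satake correspondence in quantum $K$-theory]{The Satake correspondence for the quantum differential, $q$-difference and qKZ equations of cominuscule varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cotti and Varchenko proved that the joint system of equivariant quantum differential and qKZ equations of the Grassmannian $G(k,n)$ is gauge equivalent to the $k$-th exterior power of the joint system of $\Pb^{n-1}$. We determine how far this extends, for all cominuscule varieties $X$, in quantum cohomology and in quantum $K$-theory. In cohomology the joint system always takes values in the Langlands dual loop group.

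In quantum $K$-theory the direct analogue is false, already for $G(2,4)$. Let $Q$ be the Novikov variable and $\si$ the $q$-difference operator. For $X$ other than a projective space, we prove that the joint system in the variable $Q\si^{-m}$, $m\in\Z$, takes values in the dual group if and only if $X$ is minuscule and $m$ has one specific value. This value is $1$, $2$, $3$, $4$ and $n-2$ for Grassmannians, spinor varieties, the Cayley plane, the Freudenthal variety and the quadric $Q^{2n-2}$ respectively. In these cases $\si$ becomes an affine Coxeter element, and the qKZ operators become products of trigonometric $R$-matrices.

As consequences, we obtain Pl\"ucker relations for the $K$-theoretic $J$-function, and the compatibility of the $\Be$-morphism with the Satake identification, for all minuscule varieties.
\end{abstract}

\maketitle

\noindent{\small{\it Key words:} cominuscule variety, quantum $K$-theory, qKZ equations, shift operators, Satake correspondence, heaps}

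\noindent{\small{\it 2020 Mathematics Subject Classification:} 14N35, 14M15, 39A13}

\tableofcontents

\section{Introduction}

\noindent 1.1. {\bf Quantum cohomology and quantum $K$-theory.}
Let $X$ be a flag variety of Picard rank one, with the action of a maximal torus $T$. Counting rational curves in $X$ produces a differential operator $\nabla$ in the Novikov variable $Q$, acting on functions with values in $H_T^\bullet(X)$. If intersection numbers are replaced by Euler characteristics, one gets a $q$-difference operator $\si$ on functions with values in $K_T(X)$, with $\si Q=qQ\si$ \cite{GL,IMT}.

We study the \emph{cominuscule} varieties, leaving out $\Pb^1$. These are the Grassmannians $G(k,n)$, the spinor varieties $OG(n,2n)$, the Lagrangian Grassmannians $LG(n,2n)$, the quadrics $Q^N$, the Cayley plane and the Freudenthal variety. They are the smooth spherical Schubert varieties of affine Grassmannians, so the geometric Satake correspondence identifies their cohomology with a minuscule representation $V$ of the Langlands dual group. We call $X$ \emph{minuscule} if its group is simply laced. This excludes only the Lagrangian Grassmannians and the odd quadrics.

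\medskip
\noindent 1.2. {\bf The joint systems.}
Every cocharacter $\beta$ of $T$ defines a \emph{shift operator} $\Sh_\beta$. It is a difference operator in the equivariant parameters, and it commutes with $\nabla$, respectively with $\si$. The equations
\[
\nabla f=0\quad(\text{respectively }\si f=f),\qquad \Sh_\beta f=f
\]
form the \emph{joint system} of $X$. For Grassmannians in cohomology, the equations $\Sh_\beta f=f$ are the qKZ equations of \cite{TV}. We check this in Example \ref{exqkz}, which answers for these varieties a question raised in \cite[Remark 1.2]{CV}.

In $K$-theory there is an additional freedom. For $m\in\Z$ the operator $Q_m=Q\si^{-m}$ satisfies the same commutation relations as $Q$, so it can be used as the independent variable. We call the result the joint system of \emph{level} $m$. On solutions, a change of level is a $q$-Borel transform.

\medskip
\noindent 1.3. {\bf Previous results.}
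The first main theorem of Cotti and Varchenko \cite[Theorem 7.18]{CV} says that the cohomological joint system of $G(k,n)$ is, up to a scalar gauge transformation, the $k$-th exterior power of that of $\Pb^{n-1}$. Their second theorem \cite[Theorem 8.9]{CV} says that this is compatible with the labelling of solutions by $K$-theory through the $\Be$-morphism. An action of the extended affine Weyl group on the same exterior powers is studied in \cite{KV}.

For the differential equation alone, the statement was known for all minuscule varieties. Following Golyshev and Manivel \cite{GM}, Lam and Templier \cite{LT} identified $\nabla$ with the Frenkel--Gross connection \cite{FG} in the representation $V$.

In $K$-theory, the $J$-function and the difference equation of Grassmannians are treated in \cite{Tai,GY,CLNS}; the Satake correspondence is used in \cite{CLNS} for the cohomological limit. Chevalley formulas for cominuscule and minuscule varieties are proved in \cite{BCMP18,KNS}. Relations in the quantum $K$-ring of $G/B$ attached to minuscule characters are given in \cite{BHIKY}. We know of no earlier Satake correspondence for the $K$-theoretic joint system.

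\medskip
\noindent 1.4. {\bf Main results.}
Let $\G$ be the Langlands dual loop group acting in $V$, extended by scalars; see Section \ref{secdual}. For $G(k,n)$ it consists of the scalar multiples of $k$-th exterior powers of $n\times n$ matrices. Define $\sa(X)$ by
\begin{equation}\label{table}
\begin{array}{c|cccccc}
X&G(k,n)&OG(n,2n)&\text{Cayley}&\text{Freudenthal}&Q^N&LG(n,2n)\\ \hline
\sa(X)&2&4&6&8&N-2&1
\end{array}
\end{equation}
Thus $\sa(X)$ is even exactly when $X$ is minuscule.

\begin{mainthm}
Let $X$ be a cominuscule variety.
\begin{enumerate}
\item In cohomology, the joint system of $X$ takes values in $\G$.
\item Suppose that $X$ is not a projective space, and let $m\in\Z$. In $K$-theory, the joint system of level $m$ is gauge equivalent to a system with values in $\G$ if and only if $2m=\sa(X)$.
\end{enumerate}
\end{mainthm}

Part (1) is Theorem \ref{thmH}. It contains \cite[Theorem 7.18]{CV}, and it is a short deduction from known formulas. The main work is in part (2), which consists of Theorems \ref{thmK} and \ref{thmno}.

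When $2m=\sa(X)$ we construct the equivalence without inverting any equivariant parameter, and $\si$ becomes
\[
(1-f_{j_0})(1-f_{j_1})\cdots(1-f_{j_r})\,e^{\sh}.
\]
Here the $f_j$ are the Chevalley generators of the dual affine Lie algebra, each taken once, and $e^\sh$ lies in the affine torus. When $2m\ne\sa(X)$ we exclude even gauge transformations that are formal in the variable. For Grassmannians the result reads as follows: $G(k,n)$ at level $1$ is the $k$-th exterior power of $\Pb^{n-1}$ at level $k$ (Corollary \ref{corgr}).

The proof of the positive statement has three steps.
\begin{enumerate}
\item We compute $\si$ in the Schubert basis. Its formal solutions are generating functions of order-preserving maps on an affine heap.
\item The formal solutions of the Coxeter operator are generating functions of maps on the same heap which increase strictly along certain edges.
\item Subtracting a fixed labelling of the heap turns maps of the second kind into maps of the first kind, just as subtracting row numbers turns a semistandard tableau into a reverse plane partition. The labelling is periodic up to a constant, and this constant is the level.
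\end{enumerate}

Two consequences hold for every minuscule $X$. The $q$-Borel transform of the $J$-function is a column of an infinite product in $\G$ (Corollary \ref{corJ}). The compatibility theorem of \cite{CV} for the $\Be$-morphism extends to $X$ (Theorem \ref{thmB}). We do not treat the Stokes phenomenon, which is the subject of the third theorem of \cite{CV}.

\medskip
\noindent 1.5. {\bf Relations with other work.}
The factor which a change of level inserts in the $J$-function is that of the level structures of Ruan and Zhang \cite{RZ}. Affine Weyl group actions on quantum cohomology go back to Peterson, and are constructed from shift operators in \cite{Cho,CCCL}. For quantum $K$-theory see Kato \cite{Kat} and Orr \cite{Orr}. Proposition \ref{chevK} is a form, with $q$ kept, of the Chevalley formulas of \cite{BCMP18,KNS}; we include a direct proof.

Affine Coxeter elements are the Lax operators of the periodic relativistic Toda chain \cite{Wil}. Realizing simple reflections by gauge transformations in root subgroups is an idea used by Noumi and Yamada \cite{NY}. The heaps are those of \cite{Ste,Gre}. In finite type, our labellings amount to the embeddings of minuscule heaps in Auslander--Reiten quivers used in \cite{GPT}.

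\medskip
\noindent 1.6. {\bf Plan of the paper.}
Section \ref{sec2} introduces the dual group and the Coxeter operator. Section \ref{sec3} contains the combinatorics. Section \ref{sec4} defines the joint systems and computes them in the Schubert basis. Section \ref{sec5} proves the Main Theorem, and Section \ref{sec6} derives the consequences for solutions.

\section{Difference and qKZ operators for the dual group}\label{sec2}

\subsection{Notations}
Let $G$ be a connected complex reductive group with connected centre, whose derived group is simple of rank $r\ge2$. Fix a maximal torus $T$ and opposite Borel subgroups $B,B^-$. Let $W$ be the Weyl group, $\al_1,\dots,\al_r$ the simple roots and $\theta$ the highest root.

Put $\Xi=\mathbb X^\bullet(T)\oplus\Z\dl$. We equip $\Xi$ with the invariant form for which $(\theta,\theta)=2$ and whose kernel contains $\dl$ and the characters of $G$. Set
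\[
I=\{0,\dots,r\},\qquad \al_0=\dl-\theta,\qquad d_i=2/(\al_i,\al_i),\qquad \al_i^\vee=d_i\al_i .
\]
The extended affine Weyl group $\widetilde W=W\ltimes\mathbb X_\bullet(T)$ acts on $\Xi$ by
\[
s_i\gamma=\gamma-(\gamma,\al_i)\al_i^\vee,\qquad t_\beta\gamma=\gamma-\beta(\gamma)\dl .
\]
We have $\widetilde W=W_{\rm af}\rtimes\Pi$, where $W_{\rm af}=\langle s_i: i\in I\rangle$ and $\Pi$ permutes the $\al_i$. In type $A$ the group $\Pi$ rotates the affine Dynkin diagram.

Fix a node $k\ne0$ such that $\al_k$ has coefficient one in $\theta$. As the centre is connected, some element of $\Pi$ takes $\al_0$ to $\al_k$. Let $\la$ be a character with $(\la,\al_k)=1$ and $(\la,\al_i)=0$ for $i\ne0,k$. Let $U$ be the representation of highest weight $\la$, and $X\subset\Pb(U)$ the closed orbit. Every cominuscule variety other than $\Pb^1$ arises in this way.

The set $\Omega=W\la+\Z\dl$ is stable under $\widetilde W$, and $(\mu,\al)\in\{0,\pm1\}$ for all $\mu\in\Omega$ and all roots $\al$. Put $D(\mu)=\{i\in I:(\mu,\al_i)=1\}$. Write $\nu\le\mu$ if $\mu-\nu$ is a sum of elements $\al_i^\vee$.

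We treat cohomology (H) and $K$-theory (K) in parallel, with the coefficient rings
\[
\text{(H)}\ \ \R=\operatorname{Sym}(\Xi\otimes\C),\ \ \eu(\gamma)=\gamma;\qquad
\text{(K)}\ \ \R=\C[\Xi],\ \ \eu(\gamma)=1-e^{-\gamma},\ \ q=e^{-\dl}.
\]
In both cases $\F$ is the fraction field of $\R$.

\subsection{The dual loop group}\label{secdual}
Let $V$ be the vector space with basis $v_\mu$, $\mu\in W\la$. The module $\V=V\otimes\R[Z^{\pm1}]$ has the $\R$-basis $v_{\mu-d\dl}=Z^dv_\mu$, indexed by $\Omega$. For $i\in I$ put
\[
e_iv_\mu=v_{\mu+\al_i^\vee}\ \text{ if }(\mu,\al_i)=-1,\qquad
f_iv_\mu=v_{\mu-\al_i^\vee}\ \text{ if }(\mu,\al_i)=1,
\]
and let $e_i,f_i$ kill the other basis vectors. Then $e_i^2=f_i^2=0$, and $[e_i,f_j]=0$ for $i\ne j$. These operators represent the Chevalley generators of the affine Lie algebra with simple roots $\al_i^\vee$, see \cite{Gre}. Those with $i\neq0$ make $V$ a minuscule representation of the dual Lie algebra $\mathfrak g^\vee$. For $c\in\F$, $\tau\in\Pi$ and $w\in\widetilde W$ set
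\begin{gather*}
x_i(c)=1+ce_i,\qquad y_i(c)=1+cf_i,\qquad \underline\tau\, v_\mu=v_{\tau\mu},\\
\dot w\Big(\sum_{\mu\in\Omega} c_\mu v_\mu\Big)=\sum_{\mu\in\Omega} w(c_\mu)v_\mu .
\end{gather*}
Define $\sh v_\mu=\mu v_\mu$ in case (H), and $e^\sh v_\mu=e^\mu v_\mu$ in case (K).

Let $\sH\subset GL(V)$ be generated by the scalars and by the $x_i(c),y_i(c)$ with $c\in\C$ and $Z=1$. At $Z=1$, the operators $f_0$ and $e_0$ are highest and lowest weight vectors of the $\mathfrak g^\vee$-module of highest weight $\theta^\vee$, which occurs once in $\operatorname{End}V$. This gives three cases.
\begin{itemize}
\item If $X$ is minuscule, $\sH$ is generated by the scalars and the image of the dual group.
\item If $X=LG(n,2n)$ with $n\ge3$, then $\sH=\C^*\cdot Spin_{2n+2}$ in a half-spin representation.
\item If $X=Q^{2n-1}$, then $\sH=GL_{2n}$. The symplectic form $\omega$ preserved by $\mathfrak g^\vee$ makes $e_0$ and $f_0$ self-adjoint at $Z=1$.
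\end{itemize}
In the first two cases put $\G=\sH(\F((Z)))$. In the third, let $\G$ be the group of $g\in GL_{2n}(\F((Z)))$ such that $\omega(g(Z)\,\cdot\,,g(-Z)\,\cdot\,)$ is a multiple of $\omega$. In all cases $\G$ contains the $x_i(c)$ and $y_i(c)$.

Call a diagonal matrix with entries $c(\mu)$, $\mu\in W\la$, \emph{toric} if $c(\mu-\al_i^\vee)/c(\mu)$ depends only on $i$. Toric matrices belong to $\sH$.

\begin{lem}\label{lemtau}
For $\tau\in\Pi$ we have $\underline\tau\in\G$.
\end{lem}
\begin{proof}
Conjugation by $\underline\tau$ permutes the $e_i$ and the $f_i$. For an odd quadric, $\underline\tau$ therefore rescales the form $\omega(u(Z),v(-Z))$, which is the only invariant one up to a factor.

In the other cases write $\tau=t_\beta w$. Then $\underline\tau$ is the product of the toric matrix $(Z^{\beta(\mu)})$ and the permutation matrix of $w$. The latter normalizes $\sH$, and it differs from a lift of $w$ to $\sH$ by a diagonal matrix. This diagonal matrix normalizes $\sH$ and centralizes a maximal torus, so it acts on $\sH$ by an inner automorphism. By Schur's lemma it lies in $\sH$.
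\end{proof}

\subsection{The Coxeter operator and its $R$-matrices}
In this subsection $X$ is minuscule and we are in case (K). Fix a total order $j_0\prec\dots\prec j_r$ on $I$. Put $\ep(i,j)=1$ if $i,j$ are adjacent and $j\prec i$, and $\ep(i,j)=0$ otherwise. Define a bilinear form on the affine root lattice by $\langle\al_i,\al_i\rangle=1$ and $\langle\al_i,\al_j\rangle=-\ep(j,i)$ for $i\ne j$. Given integers $b_i$, set
\[
n_i(\mu)=\langle\al_i,\la-\mu\rangle+b_i,\qquad H_iv_\mu=e^{n_i(\mu)\al_i}v_\mu ,
\]
\begin{equation}\label{defAR}
A=y_{j_0}(-1)\cdots y_{j_r}(-1)\,e^\sh,\qquad R_i=x_i(e^{-\al_i}-1)\,H_i\,\dot s_i .
\end{equation}

\begin{prop}\label{propR}
We have $AZ=qZA$, $R_i^2=1$ and $R_iA=AR_i$.
\end{prop}
\begin{proof}
The first identity is clear, and the second follows from $n_i(\mu+\al_i)=n_i(\mu)-1$ for $(\mu,\al_i)=-1$. For the third, put $u=e^{\al_i}$ and $c=u^{-1}-1$. A multiplication of $2\times2$ matrices gives
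\[
x_i(-c)\,y_i(-1)\,x_i(cu)=y_i(-u)\,h,\qquad\text{where } hv_\mu=u^{-(\mu,\al_i)}v_\mu .
\]
We have $e^\sh x_i(c)=x_i(cu)e^\sh$, and $x_i$ commutes with $y_j$ for $j\ne i$. Moving $h$ to the right multiplies the argument of $y_j$, for $j\succ i$, by $u^{(\al_i,\al_j)}$. Hence
\[
x_i(-c)\,A\,x_i(c)=y_{j_0}\big(-u^{\langle\al_i,\al_{j_0}\rangle}\big)\cdots y_{j_r}\big(-u^{\langle\al_i,\al_{j_r}\rangle}\big)\,he^\sh .
\]
Since $H_if_jH_i^{-1}=u^{\langle\al_i,\al_j\rangle}f_j$ and $he^\sh=\dot s_ie^\sh\dot s_i$, the right side is $H_i\dot s_iA\dot s_iH_i^{-1}$.
\end{proof}

\subsection{Formal solutions}
Let $C$ be an $\R$-linear operator on $\V$ with $Cv_\mu\in C_\mu v_\mu+\sum_{\nu<\mu}\R v_\nu$, where the $C_\mu$ are distinct. A \emph{solution of weight} $\nu$ is an $\R$-linear map $\xi\colon\V\to\F$ with $\xi C=C_\nu\xi$ which kills $Z^dV$ for $d\gg0$.

\begin{lem}\label{lemsol}
There is a unique solution $\xi_\nu$ of weight $\nu$ with $\xi_\nu(v_\nu)=1$. Every solution of weight $\nu$ is a multiple of it, and $\xi_\nu(v_\mu)=0$ unless $\mu\ge\nu$.
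\end{lem}
\begin{proof}
The equation expresses $(C_\nu-C_\mu)\xi(v_\mu)$ through the values of $\xi$ on lower basis vectors. Argue by induction.
\end{proof}

For $C=A$, write $\sF_{\nu\mu}=\xi_\nu(v_\mu)$ and $\sF v_\mu=\sum_\nu\sF_{\nu\mu}v_\nu$. Then $\sF A=e^\sh\sF$, and $\sF$ commutes with $Z$. Iterating this equation, we get
\begin{equation}\label{product}
\sF=\cdots Y_2Y_1Y_0,\qquad Y_n=y_{j_r}(e^{-n\al_{j_r}})\cdots y_{j_0}(e^{-n\al_{j_0}}),
\end{equation}
where the entries are expanded as power series in $e^{-\al_0},\dots,e^{-\al_r}$. In particular $\sF\in\sH(\F[[Z]])$.

\section{Heaps and their labellings}\label{sec3}

Throughout this section $X$ is minuscule.

\subsection{Heaps}
A \emph{step} of colour $i$ is a pair $(\mu,i)$ with $i\in D(\mu)$. It leads from $\mu$ to $\mu-\al_i$. A \emph{path} is a sequence of consecutive steps. Distinct elements of $D(\mu)$ are never adjacent, because $(\mu-\al_i,\al_j)\le1$.

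\begin{lem}\label{lempath}
Let $\nu<\mu$ in $\Omega$. Then $\al_i$ occurs in $\mu-\nu$ for some $i\in D(\mu)$, so there is a path from $\mu$ to $\nu$. Any two such paths are related by interchanging consecutive steps of non-adjacent colours.
\end{lem}
\begin{proof}
Put $\eta=\mu-\nu$. From $(\mu,\mu)=(\nu,\nu)$ we get $2(\mu,\eta)=(\eta,\eta)$. If this is positive, the first claim follows. Otherwise $\eta$ is a multiple of $\dl$ and contains every $\al_i$, while $D(\mu)\neq\emptyset$ because $(\mu,\dl)=0$.

Suppose the second path begins with the colour $j$. The first path contains $j$. No colour adjacent to $j$ precedes its first occurrence, since the pairing with $\al_j$ would then reach $2$. So this step can be moved to the front, and we conclude by induction.
\end{proof}

The \emph{heap} $\Hp(\mu,\nu)$ is the set of steps of a path from $\mu$ to $\nu$, with the order generated by the following rule: an earlier step is smaller than a later one if their colours are equal or adjacent. By the lemma, paths correspond to linear extensions of the heap, and elements of the interval $[\nu,\mu]$ to its order ideals, as in \cite{Ste}. If $y$ covers $x$, then $x,y$ are consecutive in some path and have adjacent colours. We write $\al_x$ and $\ep(x,y)$ for the values at the colours. Since $D(\la)=\{k\}$, a nonempty heap $\Hp(\la,\nu)$ has a single minimal element.

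\subsection{Labellings}
\begin{defn}
A \emph{labelling} for the order $\prec$ is an integer function $p$ on steps such that $p(\la,k)=0$ and, for $i\in D(\mu)$ and $j\in D(\mu-\al_i)$,
\begin{align}
p(\mu-\al_i,j)&=p(\mu,j)&&\text{if $i,j$ are not adjacent},\label{L1}\\
p(\mu-\al_i,j)&=p(\mu,i)+\ep(i,j)&&\text{if $i,j$ are adjacent}.\label{L2}
\end{align}
\end{defn}

By \eqref{L1}, $p$ is well defined on each heap. By \eqref{L2}, $p(y)-p(x)=\ep(x,y)$ when $y$ covers $x$. Every step lies on a path starting at $\la+d\dl$, for all large $d$. Hence the two conditions determine $p$ up to a constant. In particular $p(\mu-\dl,i)-p(\mu,i)$ is a constant $\ell$, which we call the \emph{period}.

In type $A$ we take $G=GL_n$, $I=\Z/n$, $\al_j=z_j-z_{j+1}$ and $z_{j+n}=z_j-\dl$. A \emph{descent} is a node $j$ with $j+1\prec j$.

\begin{prop}\label{proplab}
\begin{enumerate}
\item In types $D$ and $E$ every order has a labelling, of period $\sa(X)/2$.
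\item For $G(k,n)$ every order with $k$ descents has a labelling, of period $1$.
\item For $\Pb^{n-1}=G(1,n)$ every order has a labelling, and its period is the number of descents.
\end{enumerate}
\end{prop}
\begin{proof}
(2) Each $\mu\in\Omega$ is uniquely $z_{i_1}+\dots+z_{i_k}$ for an increasing sequence $(i_s)_{s\in\Z}$ with $i_{s+k}=i_s+n$. A step replaces some $i_s$ by $i_s+1$, and has colour $i_s$. Choose $c\colon\Z\to\Z$ with $c(j+1)-c(j)=\ep(j,j+1)$, and give this step the label $c(i_s)-s$. This is well defined because $c(j+n)=c(j)+k$, and \eqref{L1} is clear.

A following step of adjacent colour moves either the same entry from $i_s+1$, or the entry number $s-1$ from $i_s-1$. The label then grows by $\ep(i_s,i_s+1)$, or by $1-\ep(i_s-1,i_s)=\ep(i_s,i_s-1)$. This is \eqref{L2}. Subtracting $\dl$ replaces $(i_s)$ by $(i_{s+1})$, so $\ell=1$. We normalize $p$ by adding a constant.

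(3) Use the label $c(i_1)$. The second kind of following step does not occur, since $n\geq 3$.

(1) Let $\widehat\Phi_\mu$ be the set of real affine roots orthogonal to $\mu$. Then $\widehat\Phi_\la$ is the affine root system of the Levi subgroup fixing $\la$, which is irreducible in types $D$ and $E$. Let $h_L$ be its Coxeter number. The stabilizer of $\la$ in $W_{\rm af}$ is the Weyl group of $\widehat\Phi_\la$. So there is a unique $w_\mu\in W_{\rm af}$ which takes $\la$ to $\mu$ and the positive roots of $\widehat\Phi_\la$ to positive roots; these are Peterson's representatives \cite[Section 10]{LS}. For $i\in D(\mu)$ we have $w_{\mu-\al_i}=s_iw_\mu$.

Let $\hgt$ be the linear function equal to $1$ on $\al_1,\dots,\al_r$ and to $h_L$ on $\dl$. It equals $1$ on every simple root of $\widehat\Phi_\la$. Put
\[
\varrho(\mu,i)=\hgt(w_\mu^{-1}\al_i).
\]
Then $\varrho$ satisfies \eqref{L1}. In the situation of \eqref{L2}, $\al_j$ is a simple root of $\widehat\Phi_\mu$, so
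\[
\varrho(\mu-\al_i,j)=\hgt\big(w_\mu^{-1}(\al_i+\al_j)\big)=\varrho(\mu,i)+1 .
\]
The Dynkin diagram is a tree, so there is $c\colon I\to\Z$ with $c(k)=1$ and $c(j)-c(i)=1-2\ep(i,j)$ for adjacent $i,j$. Then $p(\mu,i)=(\varrho(\mu,i)-c(i))/2$ satisfies \eqref{L1}, \eqref{L2} and $p(\la,k)=0$. It is therefore an integer.

The element $w=w_{\la-\dl}$ permutes the simple roots of $\widehat\Phi_\la$. Hence $\hgt\circ\, w^{-1}-\hgt$ is a multiple of $(\,\cdot\,,\la)$, and evaluation at $\al_k$ shows that the factor is $2\ell$. Now evaluate at the projection $\varpi$ of $\la$ to the span of the finite roots. Since $w^{-1}\varpi=\varpi+\dl$, we get $2\ell=h_L/(\la,\la)$. For $Q^{2n-2}$, $OG(n,2n)$ and the two exceptional varieties, the pair $(h_L,(\la,\la))$ is $(2n-4,1)$, $(n,n/4)$, $(8,4/3)$ and $(12,3/2)$. This agrees with \eqref{table}.
\end{proof}

\subsection{The function $\phi$}
Fix a labelling. By \eqref{L1} and Lemma \ref{lempath}, there is a unique $\phi\colon\Omega\to\Xi$ with
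\[
\phi(\la)=0,\qquad \phi(\mu-\al_i)=\phi(\mu)+p(\mu,i)\al_i\quad\text{for } i\in D(\mu).
\]
Define $p_i(\mu)$ to be $p(\mu,i)$, $0$ or $-1-p(\mu+\al_i,i)$, according as $(\mu,\al_i)$ is $1$, $0$ or $-1$. From now on we take $b_i=-p_i(\la)$ in \eqref{defAR}.

\begin{lem}\label{lemphi}
\begin{enumerate}
\item If $(\mu,\al_i)\ge0$, then $s_i\phi(s_i\mu)=\phi(\mu)+n_i(\mu)\al_i$.
\item The element $\zeta=\phi(\mu-\dl)-\phi(\mu)+\ell\mu$ does not depend on $\mu$, and $(\zeta,\al_i)=-\langle\al_i,\dl\rangle$.
\item For $\tau\in\Pi$, the change of $\phi(\tau\mu)-\tau\phi(\mu)$ along a step depends only on its colour.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a step $(\mu,j)$ with label $P$. By \eqref{L1} and \eqref{L2}, along this step $p_i$ changes by $-2P-1$ if $i=j$, by $P+\ep(j,i)$ if $i$ is adjacent to $j$, and by $0$ otherwise. In the adjacent case with $(\mu,\al_i)=-1$, one applies \eqref{L2} at $\mu+\al_i$ and uses $\ep(i,j)+\ep(j,i)=1$. In every case the change is $-P(\al_i,\al_j)-\langle\al_i,\al_j\rangle$. Therefore
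\begin{equation}\label{key}
p_i(\mu)+(\phi(\mu),\al_i)+n_i(\mu)=0,
\end{equation}
since the left side is constant along steps and vanishes at $\la$.

For (1), note that $\phi(s_i\mu)=\phi(\mu)+p_i(\mu)\al_i$, while $s_i\phi(\mu)=\phi(\mu)+(p_i(\mu)+n_i(\mu))\al_i$ by \eqref{key}.

In (2), $\zeta$ is constant along steps by the definition of $\ell$. Its pairing with $\al_i$ is found by comparing \eqref{key} at $\mu$ and at $\mu-\dl$, using $p_i(\mu-\dl)=p_i(\mu)+\ell(\mu,\al_i)$.

For (3), there is $c\colon I\to\Z$ with $c(j)-c(i)=\ep(\tau i,\tau j)-\ep(i,j)$ for adjacent $i,j$. This is clear for a tree, and it holds for the cycle because $\tau$ is a rotation. The function $p(\tau\mu,\tau i)-c(i)$ satisfies \eqref{L1} and \eqref{L2}, so it differs from $p(\mu,i)$ by a constant.
\end{proof}

\section{The joint systems of cominuscule varieties}\label{sec4}

\subsection{Schubert classes}
The fixed points $x_\mu\in X$ are indexed by $\mu\in W\la$. The line bundle $L=\Oc(-1)$ has weight $\mu$ at $x_\mu$, and the tangent weights are the roots $\al$ with $(\al,\mu)=-1$. Put $X^\mu=\overline{B^-x_\mu}$ and $X_\mu=\overline{Bx_\mu}$. Let $O^\mu$ and $O_\mu$ be their fundamental classes in case (H), and the classes of their structure sheaves in case (K). Then $O^\la=1$, and
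\[
O^\mu|_{x_\mu}=\Delta_\mu:=\prod_{\al>0,\ (\al,\mu)=-1}\eu(\al).
\]
We set $O^{\mu-d\dl}=Q^dO^\mu$ and
\[
M=\bigoplus_{\mu\in\Omega}\R\,O^\mu,\qquad \widehat M=\bigoplus_{\mu\in W\la}\F((Q))\,O^\mu .
\]

\begin{lem}\label{lema}
The element $\sum_{(\al,\mu)=-1}\al^2-\sa(X)\mu^2$ of $\operatorname{Sym}^2(\Xi\otimes\C)$ is an affine function of $\mu\in W\la$.
\end{lem}
\begin{proof}
For $G(k,n)$ and $\mu=\sum_{i\in S}z_i$, the sum of squares is
\[
(n-k)\sum_{i\in S}z_i^2+k\sum_{j\notin S}z_j^2-2\mu\sum_jz_j+2\mu^2 .
\]
In the other cases we may restrict to the derived group. For $LG(n,2n)$ the sum is $(n+2)\sum z_i^2+\mu^2$. For $Q^{2n-1}$ it is $2\sum z_i^2+(2n-3)\mu^2$. In types $D$ and $E$, apply the identity $\sum_{\al>0}(\al,x)^2=h(x,x)$, where $h$ is the Coxeter number, to $G$ and to the Levi subgroup. It shows that the sum is the quadratic form $(h-h_L)(x,x)+h_L(\mu,x)^2/(\la,\la)$. We saw above that $h_L/(\la,\la)=\sa(X)$.
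\end{proof}

\subsection{The operators}
Let $\mathcal L_1$ be the first cotangent line on $\overline{\mathcal M}_{0,2}(X,d)$, and $\psi_1$ its Chern class. Define an $\F((Q))$-linear automorphism $\sJ$ of $\widehat M$ by
\[
\text{(H)}\ \ \sJ a=a+\sum_{d>0}Q^d\ev_{1*}\frac{\ev_2^*a}{\dl-\psi_1},\qquad
\text{(K)}\ \ \sJ a=a+\sum_{d>0}Q^d\ev_{1*}\frac{\ev_2^*a}{1-q\mathcal L_1}.
\]
In case (K), the coefficient of $Q^d$, $d>0$, is a rational function of $q$ which is regular at $0$ and vanishes at $\infty$. The quantum connection and the $q$-difference operator are
\[
\nabla=\sJ^{-1}\big(c_1^T(L)-\dl Q\partial_Q\big)\sJ=c_1^T(L)*{}-\dl Q\partial_Q,\qquad
\si=\sJ^{-1}\,L\,q^{Q\partial_Q}\,\sJ,
\]
see \cite{Giv,GL,IMT}. The shift operators are given by
\begin{equation}\label{shift}
(\sJ\,\Sh_\beta a)|_{x_\mu}=Q^{\beta(\mu)}\prod_{(\al,\mu)=-1}\frac{\prod_{c\le0}\eu(\al+c\dl)}{\prod_{c\le-\beta(\al)}\eu(\al+c\dl)}\ t_\beta\big((\sJ a)|_{x_\mu}\big).
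\end{equation}
In cohomology, by \cite[Theorem 3.14]{Iri}, these are the operators defined by counting sections of Seidel bundles, up to a power of $Q$. In $K$-theory we take \eqref{shift} as the definition. Section counts in $K$-theory are considered in \cite{Gon}; we shall not need them.

For $a\in\widehat M$, let $\iota(a)\colon\Omega\to\F$ be the function whose value at $\mu-d\dl$, $\mu\in W\la$, is the coefficient of $Q^d$ in $\Delta_\mu^{-1}(\sJ a)|_{x_\mu}$. Then $\iota$ identifies $\widehat M$ with the functions whose support is bounded above. The operators $\nabla$ and $\si$ multiply the value at $\nu$ by $\nu$ and by $e^\nu$, and $(QF)(\nu-\dl)=F(\nu)$.

Let $\mathcal N(\nu)$ be the set of negative real affine roots $\gamma$ with $(\gamma,\nu)=-1$. The group $\widetilde W$ acts on functions by
\[
(wF)(w\nu)=\frac{\prod_{\gamma\in\mathcal N(w\nu)}\eu(\gamma)}{\prod_{\gamma\in w\mathcal N(\nu)}\eu(\gamma)}\ w\big(F(\nu)\big),
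\]
where all but finitely many factors cancel. This action commutes with $Q$, $\nabla$ and $\si$. The set $\mathcal N(\nu)$, together with the roots occurring in $\Delta_\nu$, consists of all $\al+c\dl$ with $(\al,\nu)=-1$ and $c\le0$. It follows that $t_\beta$ acts by $\Sh_\beta$. Since $\sJ$ is $W$-equivariant, it also follows that $W$ acts by its usual left action. For the generators we have
\begin{equation}\label{gens}
(\tau F)(\tau\nu)=\tau(F(\nu)),\qquad
(s_iF)(s_i\nu)=\begin{cases}s_i(F(\nu))&\text{if }(\nu,\al_i)=0,\\ \eu(-\al_i)\,s_i(F(\nu))&\text{if }(\nu,\al_i)=-1.\end{cases}
\end{equation}

\subsection{Chevalley formulas}
\begin{prop}[\cite{Mih}]\label{chevH}
In case (H) we have $\nabla O^\mu=\mu O^\mu-\sum_{i\in D(\mu)}d_i\,O^{\mu-\al_i^\vee}$.
\end{prop}
\begin{proof}
This restates \cite[Theorem 6.4]{Mih}. For $\mu\in W\la$, the off-diagonal terms there come from the $T$-stable curves through $x_\mu$. The curve with tangent weight $\al$ has degree $d=2/(\al,\al)$. It contributes $-d\,O^{\mu+\al^\vee}$ or $-d\,Q^dO^{\mu+\al^\vee}$ whenever this term has the right degree. The degree of $O^\nu$, $\nu\in\Omega$, is the height of $\la-\nu$ with respect to the $\al_i^\vee$, because $\deg Q$ is the dual Coxeter number. So the condition is that $-\al$, respectively $\dl-\al$, be a simple affine root.
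\end{proof}

\begin{prop}\label{chevK}
Let $X$ be minuscule, and write $\al_S=\sum_{i\in S}\al_i$. In case (K) we have
\[
\si O^\mu=e^\mu\sum_{S\subset D(\mu)}(-1)^{|S|}O^{\mu-\al_S},\qquad \si^{-1}O^\mu=\sum_{\nu\le\mu}e^{-\nu}O^\nu .
\]
\end{prop}
\begin{proof}
\emph{Step 1: graph spaces.} Let $\mathsf G_d\subset\overline{\mathcal M}_{0,2}(X\times\Pb^1,(d,1))$ be the smooth stack of maps whose marked points lie over $0$ and $\infty$. Let $t$ be the coordinate on $\Pb^1$, and let $\C^*$ act so that $t$ has character $q$. By Givental's Main Lemma \cite{Giv} there is an equivariant morphism $\mathsf G_d\to\Pb(U[t]_{\le d})$, which sends a map $\Pb^1\to X$ to the polynomial defining it. We pull back $\Oc(1)$ along it. For $a,b\in K_T(X)$ put
\[
B_j(a,b)=\sum_{d\ge0}Q^d\,\chi\big(\mathsf G_d,\ \Oc(-j)\otimes\ev_1^*a\otimes\ev_2^*b\big).
\]
A $\C^*$-fixed map has curves of degrees $d'$ and $d-d'$ attached at $0$ and $\infty$. On this locus $\Oc(-1)$ restricts to $q^{d'}L$, and the two nodes contribute $(1-q\mathcal L_1)^{-1}$ and $(1-q^{-1}\mathcal L_1)^{-1}$. So localization gives, as in \cite{GL,IMT},
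\[
B_j(a,b)=g(\si^ja,b),\qquad g(a,b):=\chi\big(X,\ \sJ a\cdot\bar\sJ b\big),
\]
where $\bar\sJ$ is $\sJ$ with $q$ replaced by $q^{-1}$. The pairing $g$ is $\F((Q))$-linear in $a$ and nondegenerate.

\emph{Step 2: the pairing $B_0$.} The coefficients of $B_0=g$ are Laurent polynomials in $q$ which are regular at $0$ and $\infty$. So they equal their values at $q=0$, which are the two-point invariants. By \cite[Corollaries 3.1 and 3.3]{BCMP13}, the variety of stable maps of degree $d$ joining $X^\mu$ to $X_\nu$ is either empty, or unirational with rational singularities. The invariant is accordingly $0$ or $1$.

We claim that it is $1$ exactly when $\nu-d\dl\le\mu$. If there is such a map, there is a $T$-fixed one. It gives a chain of at most $d$ lines from a point $x_{\mu'}$ with $\mu'\le\mu$ to a point $x_{\nu'}$ with $\nu'\ge\nu$. Each line joins points $x_\eta$ and $x_{\eta+\al}$, and $\eta+\al-\dl\le\eta$. Hence $\nu-d\dl\le\mu$.

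Conversely, take a path from $\mu$ to $\nu-d\dl$. It has $d$ steps of colour $0$. The set $\Gamma_j$ of points joined to $X^\mu$ in degree $j$ is closed and $B^-$-stable. So a step of colour $i\ne0$ stays in $\Gamma_j$, and a step of colour $0$ follows a line into $\Gamma_{j+1}$. Hence $x_\nu\in\Gamma_d$. We conclude that
\begin{equation}\label{B0}
g(O^\mu,O_\nu)=\sum_{d:\ \nu-d\dl\le\mu}Q^d\qquad(\mu\in\Omega,\ \nu\in W\la).
\end{equation}

\emph{Step 3: the pairing $B_1$.} Let $\mu,\nu\in W\la$, and let $Y=\ev_1^{-1}(X^\mu)\cap\ev_2^{-1}(X_\nu)$ in the coarse space of $\mathsf G_d$. The two Schubert varieties are in general position. By Kleiman transversality and \cite[Theorem 2.5]{BCMP13}, $Y$ has the expected dimension and rational singularities, and $[\Oc_Y]=\ev_1^*O^\mu\cdot\ev_2^*O_\nu$. Moreover, a general point of each component is a morphism $f\colon\Pb^1\to X$ with $f(0)\in B^-x_\mu$ and $f(\infty)\in Bx_\nu$. We show that
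\begin{equation}\label{vanish}
H^\bullet(Y,\Oc(-1))=0\qquad\text{if }\mu\ne\nu,\ \text{ or if }\mu=\nu=\la\text{ and }d>0 .
\end{equation}

Regard $f$ as an element of $U[t]$, where $t$ has weight $-\dl$. Near $t=0$ it is, up to a scalar series, the image of a vector of weight $\mu$ under an element $u(t)\in G[[t]]$ with $u(0)\in B^-$. Hence all weights of $f$ are $\le\mu$, and $\mu$ occurs. In the same way all weights are $\ge\nu-d\dl$, and $\nu-d\dl$ occurs. Let $N\subset U[t]_{\le d}$ be the span of the weight spaces in the interval $[\nu-d\dl,\mu]$.

We look for a root vector $E\in\mathfrak g[t^{\pm1}]$ with $EN\subset N$ and $Ef\ne0$. If $\mu\ne\nu$, then $(\mu-\nu,\al_i)>0$ for some $i\in I$. Suppose that $(\nu,\al_i)=-1$ and $(\mu,\al_i)\ge0$, and take $E$ of weight $\al_i$. Then $Ef\neq0$. If $\eta\le\mu$ and $(\eta,\al_i)=-1$, then $(\mu-\eta,\al_i)>0$, so $\eta+\al_i\le\mu$. Thus $EN\subset N$. Otherwise $(\mu,\al_i)=1$ and $(\nu,\al_i)=0$, and by symmetry we take $E$ of weight $-\al_i$. Finally, if $\mu=\nu=\la$ and $d>0$, then $f$ is not constant. So some $E$ of weight $\al_i$, $i\ne0$, does not kill $f$, and this $E$ preserves $N$ by the same argument.

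As $E^2=0$ on $U[t^{\pm1}]$, the polynomial $f+cEf=\exp(cE)f$ takes values in the cone over $X$. It lies in $N$, so for general $c$ it defines a point of $Y$. Hence each component of $Y$ is covered by rational curves of degree one for $\Oc(1)$.

Let $\widetilde Y$ be a resolution of a component. The bundle $\Oc(1)$ is nef and big on it. By Kawamata--Viehweg vanishing, $\Oc(-1)$ has cohomology only in the top degree, where it is dual to $H^0(K_{\widetilde Y}\otimes\Oc(1))$. A rational curve through a very general point is free, so $K_{\widetilde Y}$ has degree at most $-2$ on it. Therefore this space of sections is zero, which proves \eqref{vanish}.

By \eqref{vanish}, $B_1(\,\cdot\,,O_\la)$ has no terms with $d>0$. The $W$-translates of the point class $O_\la$ span $K_T(X)$ over $\F$, and $B_1$ is $W$-equivariant. So $B_1$ has no terms with $d>0$ at all. Using \eqref{vanish} for $d=0$, we find
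\begin{equation}\label{B1}
g(\si O^\mu,O_\mu)=e^\mu,\qquad g(\si O^\mu,O_\nu)=0\quad\text{for distinct }\mu,\nu\in W\la .
\end{equation}

\emph{Step 4.} For $\eta<\mu$, the sum of $(-1)^{|S|}$ over the subsets $S\subset D(\mu)$ with $\eta\le\mu-\al_S$ vanishes by Lemma \ref{lempath}. So \eqref{B0} and \eqref{B1} show that the two sides of the first formula have the same pairings with all $O_\nu$. They also show this for $O^\mu$ and $\sum_{\nu\le\mu}e^{-\nu}\si O^\nu$, which gives the second formula.
\end{proof}

\subsection{The affine Weyl group in the Schubert basis}
\begin{prop}\label{propW}
In case (K) assume that $X$ is minuscule. We have $\tau O^\mu=O^{\tau\mu}$ for $\tau\in\Pi$. For $i\in I$ we have $s_iO^\mu=O^\mu$ if $(\mu,\al_i)\ge0$, while for $(\mu,\al_i)=-1$
\[
\text{\rm(H)}\ \ s_iO^\mu=O^\mu-\al_iO^{s_i\mu},\qquad
\text{\rm(K)}\ \ s_iO^\mu=e^{\al_i}O^\mu+(1-e^{\al_i})O^{s_i\mu}.
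\]
\end{prop}
\begin{proof}
The map $a\mapsto\iota(a)(\nu)$ is the solution $\xi_\nu$ of Lemma \ref{lemsol} for the operator $\nabla$ or $\si$ on $M$. Propositions \ref{chevH} and \ref{chevK} are invariant under $\Pi$, so uniqueness gives $\xi_{\tau\nu}(O^{\tau\mu})=\tau(\xi_\nu(O^\mu))$. By \eqref{gens} this is the first claim. For $i\ne0$, the second claim is the classical formula for the left action of $W$ on Schubert classes \cite{MNS}. The case $i=0$ follows, because $s_0$ is conjugate to $s_k$ under $\Pi$.
\end{proof}

\section{The joint systems via Satake identifications}\label{sec5}

\subsection{Quantum cohomology}
Let $\vartheta\colon\V\to M$ be the isomorphism $v_\mu\mapsto O^\mu$. It takes $Z$ to $Q$.

\begin{thm}\label{thmH}
Let $X$ be cominuscule. Write $t_\beta=s_{i_1}\cdots s_{i_N}\tau$ with $\tau\in\Pi$, and put $\gamma_j=s_{i_1}\cdots s_{i_{j-1}}\al_{i_j}$. Under $\vartheta$ we have
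\[
\nabla=\sh-\sum_{i\in I}d_if_i,\qquad
\Sh_\beta=x_{i_1}(-\gamma_1)\cdots x_{i_N}(-\gamma_N)\,\underline\tau\,\dot t_\beta .
\]
In particular, the connection matrix lies in the Lie algebra of $\G$, and the matrices of the shift operators lie in $\G$.
\end{thm}
\begin{proof}
The first formula is Proposition \ref{chevH}. Proposition \ref{propW} says that $s_i$ acts by $x_i(-\al_i)\dot s_i$ and $\tau$ by $\underline\tau\,\dot\tau$. Multiply these operators and apply Lemma \ref{lemtau}.
\end{proof}

\begin{example}\label{exqkz}
Let $X=G(k,n)$. To match \cite{CV}, in this example take $\al_i=z_{i+1}-z_i$ and $\kappa=-\dl$. Use the basis $(-1)^{\operatorname{codim}X^\mu}O^\mu$ of stable envelopes, regarded inside $(\C^2)^{\otimes n}$. Let $R(u)=\mathsf P+u\,e_{11}\otimes e_{22}$ be the $R$-matrix of \cite{CV}, where $\mathsf P$ is the flip. For $i\neq0$ we find
\[
s_i=\dot s_i\circ\mathsf P^{(i,i+1)}R(z_i-z_{i+1})^{(i,i+1)} .
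\]
Let $\tau\in\Pi$ send $z_i$ to $z_{i+1}$ for $i<n$, and $z_n$ to $z_1+\dl$. Then $\underline\tau$ is the cyclic shift of the tensor factors followed by $\mathsf p_1^{e_{11}^{(1)}}\mathsf p_2^{e_{22}^{(1)}}$, where $\mathsf p_1=(-1)^{n-k}Q^{-1}$ and $\mathsf p_2=(-1)^k$. The translation $z_a\mapsto z_a-\kappa$ equals $s_{a-1}\cdots s_1\tau s_{n-1}\cdots s_a$. Multiplying out, we see that it acts by the substitution $z_a\mapsto z_a-\kappa$ applied after
\begin{multline*}
K_a=R(z_a-z_{a-1}+\kappa)^{(a,a-1)}\cdots R(z_a-z_1+\kappa)^{(a,1)}\\
\times\mathsf p_1^{e_{11}^{(a)}}\mathsf p_2^{e_{22}^{(a)}}R(z_a-z_n)^{(a,n)}\cdots R(z_a-z_{a+1})^{(a,a+1)} .
\end{multline*}
This is the qKZ operator of \cite{TV,CV}. So the qKZ equations are the equations $\Sh_\beta f=f$. The operators $e_i,f_i,\underline\tau$ for $G(k,n)$ are induced on $\bigwedge^k\C^n$ by those for $\Pb^{n-1}$, with $Z$ replaced by $(-1)^{k-1}Z$. Hence Theorem \ref{thmH} gives \cite[Theorem 7.18]{CV}.\qetr
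\end{example}

\subsection{Quantum $K$-theory}
For the rest of this section we are in case (K). The operator $Q_m=Q\si^{-m}$ commutes with $\widetilde W$, and $\si Q_m=qQ_m\si$. It makes $\widehat M$ a vector space of dimension $\dim V$ over $\F((Q_m))$.

\begin{defn}
A \emph{Satake basis of level} $m$ is a basis of $\widehat M$ over $\F((Q_m))$, indexed by $W\la$, in which the matrices of $\si$ and of all $\Sh_\beta$ lie in $\G$, with $Z=Q_m$.
\end{defn}

The group $\G$ does not change if $Z$ is multiplied by an element of $\F^*$. Part (2) of the Main Theorem says that a Satake basis of level $m$ exists if and only if $2m=\sa(X)$.

For minuscule $X$ put $\M=\bigcup_{n\ge0}\si^{-n}M\subset\widehat M$. This is the $\R$-module generated by the Schubert classes under $Q^{\pm1}$ and $\si^{\pm1}$. It is stable under $\widetilde W$ by Proposition \ref{propW}.

\begin{thm}\label{thmK}
Let $X$ be minuscule, and let $\prec$ be an order with a labelling of period $\ell$. There is an isomorphism of $\R$-modules $\Theta\colon\V\to\M$ with $\Theta(v_\la)=1$ and
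\[
\Theta A=\si\,\Theta,\qquad \Theta R_i=s_i\,\Theta,\qquad \Theta Z=e^\zeta Q_\ell\,\Theta .
\]
The classes $\Theta(v_\mu)$, $\mu\in W\la$, form a Satake basis of level $\ell$. In this basis the matrices of $\si$ and of all $\Sh_\beta$ lie in $\sH(\R[Q_\ell^{\pm1}])$.
\end{thm}

By Proposition \ref{proplab}, we can always take $\ell=\sa(X)/2$. The proof rests on the following identity.

\begin{lem}\label{lemRPP}
For all $\nu\in\Omega$ we have $\iota(O^\la)(\nu)=e^{\phi(\nu)}\sF_{\nu\la}$.
\end{lem}
\begin{proof}
Both sides vanish unless $\nu\le\la$. Let $\Hp=\Hp(\la,\nu)$, and expand everything in the $e^{-\al_i}$. For $P\colon\Hp\to\Z_{\ge0}$ put $\operatorname{wt}(P)=\prod_{x\in\Hp}e^{-P(x)\al_x}$.

Let $\xi_\nu=\iota(\,\cdot\,)(\nu)$. The formula for $\si^{-1}$ in Proposition \ref{chevK} gives
\[
\xi_\nu(O^\mu)=\sum_{\nu\le\eta\le\mu}e^{\nu-\eta}\xi_\nu(O^\eta).
\]
Iterating, we see that $\xi_\nu(O^\la)$ is the sum of $\prod_{n\ge1}e^{\nu-\eta_n}$ over all chains $\la\ge\eta_1\ge\eta_2\ge\cdots$ which stabilize at $\nu$. Let $P(x)$ be the number of $n$ such that $x$ is outside the ideal corresponding to $\eta_n$. This shows that $\xi_\nu(O^\la)$ is the sum of $\operatorname{wt}(P)$ over all $P\geq0$ with
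\begin{equation}\label{weak}
P(y)-P(x)\ge0\qquad\text{whenever $y$ covers $x$.}
\end{equation}

By \eqref{product}, $\sF_{\nu\la}$ is a sum over the paths from $\la$ to $\nu$ cut into consecutive, possibly empty, blocks numbered $0,1,2,\dots$, with the colours increasing inside each block. A step $x$ in the block $n$ has weight $e^{-n\al_x}$. Let $P(x)$ be the number of the block. A function $P$ arises in this way exactly when the pair $(P,\text{colour})$ increases lexicographically along covers, and then it determines the path. So $\sF_{\nu\la}$ is the sum of $\operatorname{wt}(P)$ over all $P\geq0$ with
\begin{equation}\label{strict}
P(y)-P(x)\ge\ep(x,y)\qquad\text{whenever $y$ covers $x$.}
\end{equation}

In both sums, the condition $P\ge0$ needs to be imposed only at the minimal element of $\Hp$, where $p=0$. Hence $P\mapsto P+p$ is a bijection from \eqref{weak} to \eqref{strict}. It multiplies the weight by $\operatorname{wt}(p)=e^{-\phi(\nu)}$.
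\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}]
Identify $\widehat M$ with functions on $\Omega$ by $\iota$. Let $\xi_\nu$ now denote the solutions of Lemma \ref{lemsol} for $A$, and define
\[
\Theta(v)(\nu)=e^{\phi(\nu)}\xi_\nu(v),\qquad v\in\V .
\]
This map is injective by triangularity. We have $\Theta A=\si\Theta$ by construction, and $\Theta(v_\la)=O^\la$ by Lemma \ref{lemRPP}. From $\xi_{\nu-\dl}(Zv)=\xi_\nu(v)$ and Lemma \ref{lemphi}(2) we get
\[
\Theta(Zv)(\nu-\dl)=e^{\zeta-\ell\nu}\,\Theta(v)(\nu).
\]
This says that $\Theta Z=e^\zeta Q\si^{-\ell}\Theta$.

\emph{Simple reflections.} By Proposition \ref{propR}, $v\mapsto s_i(\xi_{s_i\nu}(R_iv))$ is a solution of weight $\nu$. So Lemma \ref{lemsol} gives
\[
\xi_{s_i\nu}(R_iv)=c\cdot s_i(\xi_\nu(v)),\qquad c=\xi_{s_i\nu}(R_iv_\nu).
\]
Put $\mu=s_i\nu$. By \eqref{defAR}, $c=e^{n_i(\mu)\al_i}$ if $(\nu,\al_i)=0$, and $c=(1-e^{\al_i})e^{n_i(\mu)\al_i}$ if $(\nu,\al_i)=-1$. In these two cases Lemma \ref{lemphi}(1) and \eqref{gens} show that $\Theta(R_iv)$ and $s_i\Theta(v)$ agree at $s_i\nu$. The case $(\nu,\al_i)=1$ follows, since $R_i$ and $s_i$ are involutions. Thus $\Theta R_i=s_i\Theta$.

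\emph{The image.} Consider the Demazure operators $D_i=(1-e^{\al_i})^{-1}(s_i-e^{\al_i})$ on $\widehat M$. They preserve $M$ by Proposition \ref{propW}, and they commute with $\si$, so they preserve $\M$. They preserve $\Theta(\V)$, because $R_i$ is the identity modulo $1-e^{\al_i}$. Both modules are also stable under $\si^{\pm1}$ and $Q^{\pm1}$, and both contain $O^\la=\Theta(v_\la)$. Hence both contain $O^{\la-d\dl}$ and $\Theta(v_{\la-d\dl})$ for all $d$.

If $(\mu,\al_i)=-1$, then
\[
D_iO^\mu=O^{\mu+\al_i},\qquad D_i\Theta(v_\mu)\in e^{(n_i(\mu)-1)\al_i}\Theta(v_{\mu+\al_i})+\R\,\Theta(v_\mu).
\]
Every $\mu$ is joined by a path to some $\la-d\dl$. Going up this path, we see that $\Theta(\V)$ contains $O^\mu$ and that $\M$ contains $\Theta(v_\mu)$. So $\Theta(\V)=\M$.

\emph{The matrices.} Let $\tilde v_\nu$ be the function equal to $e^{\phi(\nu)}$ at $\nu$ and to $0$ elsewhere. Then $e^\zeta Q_\ell\tilde v_\nu=\tilde v_{\nu-\dl}$ and $\Theta(v_\mu)=\sum_\nu\sF_{\nu\mu}\tilde v_\nu$. So the $\Theta(v_\mu)$ and the $\tilde v_\mu$, for $\mu\in W\la$, are two bases of $\widehat M$ over $\F((Q_\ell))$, related by $\sF\in\G$.

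In the first basis the matrices of $\si$ and $s_i$ lie in $\G$ by \eqref{defAR}, as $e^\sh$ and $H_i$ are toric on $V$. For $\tau\in\Pi$ we have $\tau\tilde v_\nu=e^{\tau\phi(\nu)-\phi(\tau\nu)}\tilde v_{\tau\nu}$. By Lemmas \ref{lemphi}(3) and \ref{lemtau}, the matrix of $\tau$ in the second basis lies in $\G$. Hence so does its matrix in the first basis. Since $\sH$ is defined over $\C$, the matrices of all elements of $\widetilde W$ lie in $\G$. These operators are automorphisms of $\M$, so the entries of the matrices and of their inverses are in $\R[Q_\ell^{\pm1}]$.
\end{proof}

\begin{example}
Let $X=\Pb^2$ and $0\prec1\prec2$, so that $\ell=1$ and $\zeta=z_3+\dl$. Abbreviate $v_{z_j}$ and $O^{z_j}$ to $v_j$ and $O^j$. Then
\[
Av_1=e^{z_1}(v_1-v_2),\qquad Av_2=e^{z_2}(v_2-v_3+Zv_1),\qquad Av_3=e^{z_3}(v_3-Zv_1).
\]
We find $\Theta(v_1)=1$, $\Theta(v_2)=O^2$ and $\Theta(v_3)=e^{z_3}\si^{-1}O^3$. The relation $\si O^3=e^{z_3}(O^3-Q)$ gives $\Theta(Zv_1)=e^{z_3}\si^{-1}(Q\cdot1)=e^\zeta Q_1\cdot1$, as the theorem predicts.\qetr
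\end{example}

\begin{cor}\label{corgr}
Let $n\ge3$ and $1\le k<n$. There is an isomorphism
\[
\bigwedge\nolimits^k_{\R[Q_k^{\pm1}]}\M_{\Pb^{n-1}}\ \cong\ \M_{G(k,n)}
\]
which takes $Q_k$ to $(-1)^{k-1}Q_1$, the operator $\bigwedge^k\si$ to $\si$, and each $\bigwedge^k\Sh_\beta$ to a scalar multiple of $\Sh_\beta$.
\end{cor}
\begin{proof}
Use the same order with $k$ descents for both varieties. Replace $Z$ by $(-1)^{k-1}Z$ for $\Pb^{n-1}$. Then the exterior powers of its operators $A$ and $R_i$ are the operators $A$ and $R_i$ of $G(k,n)$, the latter up to scalars. The two elements $\zeta$ have the same pairings with the roots, and both have degree $k$ in $z_1,\dots,z_n$. So they differ by a multiple of $\dl$. We remove the resulting power of $q$ by composing the isomorphism with a power of $\si$.

It remains to compare the two actions of $\tau\in\Pi$. Their quotient is linear over $\F((Q_1))$ and commutes with $\si$. So it is diagonal in the basis $\tilde v_\mu$, with entries $c_\mu\in\F$. It commutes with $W_{\rm af}$ up to scalars, so $w(c_\mu/c_\nu)=c_{w\mu}/c_{w\nu}$. These ratios are invariant under translations by coroots. Hence they are functions of $q$ and $e^{z_1+\dots+z_n}$, and so they are $W$-invariant. Thus $c_{w\mu}/c_\mu$ does not depend on $\mu$. It equals $1$ for a transposition $w$, since $w$ fixes some $\mu$. So all $c_\mu$ are equal.
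\end{proof}

\subsection{Uniqueness of the level}
\begin{thm}\label{thmno}
Let $X$ be cominuscule and not a projective space. If $2m\ne\sa(X)$, there is no Satake basis of level $m$. In particular there is none of level $0$, and for Lagrangian Grassmannians and odd quadrics there is none of any level.
\end{thm}
\begin{proof}
Put $\mathbb K=\F((Q_m))$. For $\mu\in W\la$, let $u_\mu\in\widehat M$ be such that $\sJ u_\mu$ restricts to $1$ at $x_\mu$ and to $0$ at the other fixed points. These elements form a $\mathbb K$-basis. By \eqref{shift} and $Q=Q_m\si^m$,
\[
\si u_\mu=e^\mu u_\mu,\qquad \Sh_\beta u_\mu=c_{\beta,\mu}Q_m^{\beta(\mu)}u_\mu,\qquad
c_{\beta,\mu}\big|_{q=1}=e^{m\beta(\mu)\mu}\prod_{(\al,\mu)=-1}(1-e^{-\al})^{\beta(\al)} .
\]

Let $\mathcal B$ be the space of symmetric bilinear forms on $\widehat M$. For an odd quadric, take instead the space of forms which are linear in the first argument and semilinear under $Q_m\mapsto-Q_m$ in the second. The operators $\si$ and $\Sh_\beta$ act on $\mathcal B$.

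Suppose that there is a Satake basis. We claim that $\mathcal B$ has a nonzero stable subspace $\mathcal I$ in which every nonzero form has rank greater than $2$. For an odd quadric, take the line spanned by $\omega$. Otherwise take the quadrics vanishing on the closed $\sH$-orbit in $\Pb(V)$. This orbit is a proper subvariety, since $X$ is not a projective space, and by Kostant's theorem it is cut out by quadrics. It is irreducible and spans $\Pb(V)$, so none of these quadrics is a product of linear forms.

The basis $(u_\mu)$ splits $\mathcal B$ into stable lines, each attached to a pair $\{\mu_1,\mu_2\}$. We show that lines attached to different unordered pairs are not isomorphic as $\mathbb K$-spaces with operators. An isomorphism between lines for $\{\mu_1,\mu_2\}$ and $\{\mu_3,\mu_4\}$ is multiplication by a series $g_0Q_m^j+\cdots$. Comparing leading coefficients for $\si$ gives $\mu_1+\mu_2=\mu_3+\mu_4$. Comparing them for $\Sh_\beta$ gives
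\[
\frac{c_{\beta,\mu_1}c_{\beta,\mu_2}}{c_{\beta,\mu_3}c_{\beta,\mu_4}}=\pm\Big(\frac{t_\beta(g_0)}{g_0}\Big)^{\pm1}.
\]
Write $g_0$ as a power of $q-1$ times a function which is regular and nonzero at $q=1$. This shows that the right side equals $\pm1$ at $q=1$.

Now divide the identity at $q=1$ by its image under $e^\gamma\mapsto e^{-\gamma}$. Each $c_{\beta,\mu}$ is replaced by
\[
\pm\exp\Big(2m\,\beta(\mu)\mu-\sum_{(\al,\mu)=-1}\beta(\al)\al\Big).
\]
As $\beta$ is arbitrary, Lemma \ref{lema} gives
\[
\big(2m-\sa(X)\big)\big(\mu_1^2+\mu_2^2-\mu_3^2-\mu_4^2\big)=0 .
\]
So the two pairs have the same sum and the same product in the domain $\operatorname{Sym}(\Xi\otimes\C)$. Hence they coincide.

Being a stable subspace of a sum of stable lines, $\mathcal I$ contains a stable line. By what we have shown, this line is attached to a single pair $\{\mu_1,\mu_2\}$. Its forms have rank at most $2$, a contradiction.
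\end{proof}

Theorems \ref{thmH}, \ref{thmK} and \ref{thmno}, with Proposition \ref{proplab}, prove the Main Theorem.

\section{Product formulas and the $\Be$-theorem}\label{sec6}

In this section $X$ is minuscule, and we fix a labelling of period $\ell$.

\subsection{Pl\"ucker relations for the $J$-function}
In case (K) write $\sJ(1)=\sum_dJ_dQ^d$. For $\nu\in W\la$ consider the $q$-Borel transform
\[
\widetilde J_\nu(y)=\sum_{d\ge0}q^{\ell d(d-1)/2}\,e^{\ell d\nu}\,J_d|_{x_\nu}\,y^d .
\]

\begin{cor}\label{corJ}
With $Z=e^\zeta y$ and $Y_n$ as in \eqref{product}, we have
\[
\sum_{\nu\in W\la}\frac{\widetilde J_\nu(y)}{e^{\phi(\nu)}\Delta_\nu}\,v_\nu=\cdots Y_2Y_1Y_0\,v_\la .
\]
In particular, the coefficients on the left satisfy all the quadratic equations of the highest weight orbit in $V$.
\end{cor}
\begin{proof}
Lemma \ref{lemphi}(2) gives $\phi(\nu-d\dl)=\phi(\nu)+d\zeta-\ell d\nu+\ell\binom d2\dl$. Insert this in Lemma \ref{lemRPP}, and recall that $\sF\in\sH(\F[[Z]])$.
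\end{proof}

\subsection{The $\Be$-morphism and the Satake identification}
For $\mu\in W\la$, the class $\Theta(v_\mu)$ is a series in the $O^\nu$, $\nu\le\mu$, with coefficients in $\R$ and leading coefficient $e^{\phi(\mu)}$. Its reduction modulo $Q$ restricts to $\Delta_\nu e^{\phi(\nu)}\sF_{\nu\mu}$ at $x_\nu$, and this does not involve $q$. So reduction modulo $Q$ defines an isomorphism
\[
\vartheta^K\colon V\otimes K_T({\rm pt})_\C\to K_T(X)_\C .
\]

We now return to case (H). Give the equivariant parameters generic complex values, and fix branches of $\log\dl$ and $\log Q$. The series $\sJ$ then converges, since it solves a differential equation with a regular singularity at $Q=0$. For $E\in K_T(X)$ define $\Be(E)$ by
\[
\Be(E)|_{x_\nu}=\prod_{(\al,\nu)=-1}\dl^{\al/\dl}\,\Gamma(1+\al/\dl)\cdot E|_{x_\nu},\qquad e^\gamma\mapsto\exp(2\pi\sqrt{-1}\,\gamma/\dl).
\]
This is the $\Be$-morphism of \cite{CV} with $\kappa=-\dl$, up to the factor which accounts for the sign of $Q$ in Example \ref{exqkz}. By \eqref{shift} and the functional equation of $\Gamma$, the function
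\[
\Psi(E)=\sJ^{-1}\,Q^{c_1^T(L)/\dl}\,\Be(E)
\]
solves the cohomological joint system.

\begin{thm}\label{thmB}
For every minuscule $X$, the fundamental solution $\vartheta^{-1}\circ\Psi\circ\vartheta^K$ takes values in $\sH$.
\end{thm}

For $G(k,n)$ this says that the matrix of solutions labelled by $K$-theory is a scalar multiple of a matrix of $k\times k$ minors, as in \cite[Theorem 8.9]{CV}.

\begin{proof}
Let $\sF^H$ be the operator with entries $\iota(O^\mu)(\nu)$ in case (H). It is the unique unitriangular operator with $\sF^H\nabla=\sh\sF^H$. The operator $\operatorname{ad}\sh$ is invertible on each weight space of the Lie algebra generated by the $f_i$. So $\nabla$ can be conjugated to $\sh$, one height at a time, by exponentials of elements of this algebra. Hence $\sF^H\in\sH(\F[[Q]])$.

Restricting to the fixed points, we get
\[
\vartheta^{-1}\Psi\,\vartheta^K=(\sF^H)^{-1}\cdot C\cdot\sF|_{Z=0},
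\]
where $C$ is diagonal, with entries
\[
C_\nu=Q^{\nu/\dl}\,e^{2\pi\sqrt{-1}\phi(\nu)/\dl}\prod_{(\al,\nu)=-1}\dl^{\al/\dl}\Gamma(1+\al/\dl)\prod_{\al>0,\ (\al,\nu)=-1}\frac{1-e^{-2\pi\sqrt{-1}\al/\dl}}{\al}.
\]
It remains to show that $C$ is toric. Let $\Sigma(\nu)$ be the sum of the positive roots with $(\al,\nu)=-1$. The reflection formula for $\Gamma$ gives
\[
C_\nu=Q^{\nu/\dl}\Big(\frac{2\pi\sqrt{-1}}\dl\Big)^{\operatorname{codim}X^\nu}e^{\pi\sqrt{-1}(2\phi(\nu)-\Sigma(\nu))/\dl}\prod_{\al>0}\Big(\dl^{-\al/\dl}\,\Gamma(1-\al/\dl)\Big)^{(\al,\nu)} .
\]
All factors except the exponential are visibly toric.

Let $w_\nu\in W$ be the shortest element with $w_\nu\la=\nu$, and let $\rho$ be the half-sum of the positive roots. Then $\Sigma(\nu)=\rho-w_\nu\rho$. So along a step $(\nu,i)$ with $i\ne0$, $\Sigma$ increases by $\varrho(\nu,i)\al_i$, where $\varrho(\nu,i)=\hgt(w_\nu^{-1}\al_i)$. As in the proof of Proposition \ref{proplab}(1), $\varrho$ satisfies \eqref{L1} and increases by $1$ along covers. For steps inside $W\la$ this holds in type $A$ as well. The finite Dynkin diagram is a tree, so, as in that proof, $2p(\nu,i)-\varrho(\nu,i)$ depends only on $i$. Hence the exponential factor is toric too.
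\end{proof}

\begin{thebibliography}{BCMP18}

\bibitem[BHIKY]{BHIKY} K.~Brahma, Y.~Huang, T.~Ikeda, T.~Kouno, K.~Yamaguchi, \emph{Minuscule relations in quantum $K$-theory of flag varieties}, arXiv:2609.21360.

\bibitem[BCMP13]{BCMP13} A.~Buch, P.-E.~Chaput, L.~Mihalcea, N.~Perrin, \emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013); arXiv:1011.6658.

\bibitem[BCMP18]{BCMP18} A.~Buch, P.-E.~Chaput, L.~Mihalcea, N.~Perrin, \emph{A Chevalley formula for the equivariant quantum $K$-theory of cominuscule varieties}, Algebr. Geom. 5 (2018); arXiv:1604.07500.

\bibitem[CCCL]{CCCL} K.\,F.~Chan, K.~Chan, C.\,H.~Chow, C.\,H.\,E.~Lam, \emph{Iwahori--Coulomb branches, stable envelopes, and quantum cohomology of cotangent bundles of flag varieties}, arXiv:2601.19691.

\bibitem[CLNS]{CLNS} X.~Cheng, R.~Lance, N.~Nagabandi, A.~Smirnov, \emph{Quantum difference equations for Grassmannians}, arXiv:2510.21653.

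\bibitem[Cho]{Cho} C.\,H.~Chow, \emph{The $D_\hbar$-module mirror conjecture for flag varieties}, arXiv:2311.15523.

\bibitem[CV]{CV} G.~Cotti, A.~Varchenko, \emph{On the Satake correspondence for the equivariant quantum differential equations and qKZ difference equations of Grassmannians}, arXiv:2409.09657.

\bibitem[FG]{FG} E.~Frenkel, B.~Gross, \emph{A rigid irregular connection on the projective line}, Ann. of Math. 170 (2009).

\bibitem[GPT]{GPT} A.~Garver, R.~Patrias, H.~Thomas, \emph{Minuscule reverse plane partitions via quiver representations}, Selecta Math. 29 (2023).

\bibitem[Giv]{Giv} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996).

\bibitem[GL]{GL} A.~Givental, Y.-P.~Lee, \emph{Quantum $K$-theory on flag manifolds, finite-difference Toda lattices and quantum groups}, Invent. Math. 151 (2003).

\bibitem[GY]{GY} A.~Givental, X.~Yan, \emph{Quantum $K$-theory of Grassmannians and non-abelian localization}, SIGMA 17 (2021).

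\bibitem[GM]{GM} V.~Golyshev, L.~Manivel, \emph{Quantum cohomology and the Satake isomorphism}, arXiv:1106.3120.

\bibitem[Gon]{Gon} E.~Gonz\'alez, \emph{Quantum Kirwan and shift operators}, arXiv:2612.20245.

\bibitem[Gre]{Gre} R.\,M.~Green, \emph{Combinatorics of minuscule representations}, Cambridge University Press, 2013.

\bibitem[Iri]{Iri} H.~Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. 21 (2017).

\bibitem[IMT]{IMT} H.~Iritani, T.~Milanov, V.~Tonita, \emph{Reconstruction and convergence in quantum $K$-theory via difference equation}, Int. Math. Res. Not. (2015).

\bibitem[Kat]{Kat} S.~Kato, \emph{On quantum $K$-groups of partial flag manifolds}, arXiv:1906.09343.

\bibitem[KV]{KV} C.~Korff, M.~Vasilev, \emph{Equivariant quantum cohomology of Grassmannians via the Clifford algebra}, arXiv:2606.06352.

\bibitem[KNS]{KNS} T.~Kouno, S.~Naito, D.~Sagaki, \emph{Chevalley formula for anti-dominant minuscule fundamental weights in the equivariant quantum $K$-group of partial flag manifolds}, arXiv:2003.14130.

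\bibitem[LS]{LS} T.~Lam, M.~Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010).

\bibitem[LT]{LT} T.~Lam, N.~Templier, \emph{The mirror conjecture for minuscule flag varieties}, Duke Math. J. 173 (2024); arXiv:1705.00758.

\bibitem[Mih]{Mih} L.~Mihalcea, \emph{On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms}, Duke Math. J. 140 (2007).

\bibitem[MNS]{MNS} L.~Mihalcea, H.~Naruse, C.~Su, \emph{Left Demazure--Lusztig operators on equivariant (quantum) cohomology and $K$-theory}, Int. Math. Res. Not. (2022).

\bibitem[NY]{NY} M.~Noumi, Y.~Yamada, \emph{Birational Weyl group action arising from a nilpotent Poisson algebra}, in: Physics and Combinatorics 1999, World Scientific, 2001.

\bibitem[Orr]{Orr} D.~Orr, \emph{Equivariant $K$-theory of the semi-infinite flag manifold as a nil-DAHA module}, arXiv:2001.03490.

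\bibitem[RZ]{RZ} Y.~Ruan, M.~Zhang, \emph{The level structure in quantum $K$-theory and mock theta functions}, arXiv:1804.06552.

\bibitem[Ste]{Ste} J.~Stembridge, \emph{On the fully commutative elements of Coxeter groups}, J. Algebraic Combin. 5 (1996).

\bibitem[Tai]{Tai} K.~Taipale, \emph{$K$-theoretic $J$-functions of type $A$ flag varieties}, arXiv:1110.3117.

\bibitem[TV]{TV} V.~Tarasov, A.~Varchenko, \emph{Landau--Ginzburg mirror, quantum differential equations and qKZ difference equations for a partial flag variety}, J. Geom. Phys. 184 (2023).

\bibitem[Wil]{Wil} H.~Williams, \emph{Double Bruhat cells in Kac--Moody groups and integrable systems}, Lett. Math. Phys. 103 (2013).

\end{thebibliography}

\end{document}
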